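\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\DMt}{\widetilde{DM}}
\newcommand{\CHt}{\widetilde{CH}}
\newcommand{\HZt}{H\widetilde{\mathbb{Z}}}
\newcommand{\tw}[1]{(\!(#1)\!)}
\title{Projective Bundle Theorem for Severi--Brauer Schemes\\ in MW-Motivic Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend Yang's projective bundle theorem for MW-motives from projectivized vector bundles to all Severi--Brauer schemes. With coefficients in a ring $R$, the theorem holds if and only if the period of the Brauer class is invertible in $R$. For odd period, this expresses the integral Chow--Witt groups in terms of Chow groups and the cohomology of the base.

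After inverting the Hopf map, no condition on the period is needed, even for the sphere spectrum. A Severi--Brauer scheme of odd degree is then equivalent to its base, and one of even degree is a spherical fibration. Over a field, we find all relations between the resulting invertible objects in $2$-local Witt motives.

\medskip\noindent 2020 Mathematics Subject Classification: 11E81, 14F22, 14F42

\noindent Keywords and Phrases: MW-motive, Chow--Witt group, Projective bundle theorem, Severi--Brauer scheme
\end{abstract}

\section{Introduction}

Let $E$ be a vector bundle over a smooth $k$-scheme $X$. Fasel \cite{F} computed the $I^j$-cohomology of $\PP(E)$. For quasi-projective $X$, Yang \cite[Theorem 1.4]{Y} described the MW-motive of $\PP(E)$ in terms of $X$, the cone of the Hopf map $\eta$ and, in even rank, the determinant and Euler class of $E$. Later work treats Grassmann and flag bundles (\cite{Y2}, \cite{HMW}) and blow-ups of even codimension (\cite{FY}). Haution \cite{Ha}, building on Ananyevskiy \cite{A1}, studied $\PP(E)$ in the $\eta$-periodic stable homotopy category.

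The bundles in these results are Zariski locally trivial. A general family of projective spaces $p:P\to X$, that is, a Severi--Brauer scheme, is only \'etale locally trivial. It need not carry a line bundle $O(1)$, and MW-motives do not satisfy \'etale descent. In this paper we determine what becomes of Yang's theorem for such a family. We say that $P$ has \emph{degree} $n$ if its geometric fibres are $\PP^{n-1}$. Its \emph{period} is the order of its class in $Br(X)$. We write $\tw{i}=(i)[2i]$.

The first step is to isolate what is required of the coefficients. Let $A$ be a commutative motivic ring spectrum and $M(Y)$ the free $A$-module on $Y$. We call $A$ \emph{orientable modulo $\eta$} if $M(\PP^2)\to M(\PP^\infty)$ has a retraction (see Propositions \ref{exist} and \ref{spaces} and Remark \ref{nec}).

\begin{theorem}
The spectrum $A$ is orientable modulo $\eta$ if and only if there are isomorphisms
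\[M(\PP^{2r})\cong A\oplus\bigoplus_{i=1}^{r}A/\eta\tw{2i-1}\qquad(r\geq1)\]
which carry the standard embeddings to the inclusions of summands. This holds if $A$ is $SL$-oriented or $\eta$-periodic.
\end{theorem}

The second step is to descend along $p$, once modulo $\eta$ and once after inverting $\eta$. The latter gives an unconditional result (see Corollary \ref{periodic}).

\begin{theorem}\label{introper}
Let $P$ be a Severi--Brauer scheme of degree $n$ over a noetherian scheme $X$ of finite dimension. Let $T(P)$ be the cone of $\Sigma^\infty P_+\to\one$ in $\SH(X)[\eta^{-1}]$.
\begin{enumerate}
\item If $n$ is odd, then $T(P)=0$.
\item If $n$ is even, then $T(P)$ is invertible for the smash product.
\end{enumerate}
\end{theorem}

Thus $T(P)$ serves as the Thom space of a vector bundle which need not exist. The main result holds for every $A$ that is orientable modulo $\eta$ (Theorem \ref{pbt}). For MW-motives it reads as follows (see Theorems \ref{mw} and \ref{converse}).

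\begin{theorem}\label{main}
Let $X\in Sm/k$ be connected and let $P\to X$ be a Severi--Brauer scheme of degree $n$ and period $m$. Let $R$ be a commutative ring. If $m\in R^\times$, the following hold in $\DMt(X,R)$.
\begin{enumerate}
\item $R(P)/\eta\cong\bigoplus_{i=0}^{n-1}R(X)/\eta\tw{i}$.
\item If $n$ is odd, then
\[R(P)\cong R(X)\oplus\bigoplus_{i=1}^{\frac{n-1}{2}}R(X)/\eta\tw{2i-1}.\]
\item If $n$ is even, there are an invertible object $T$ and a morphism $e:R(X)\to T$ such that
\[R(P)\cong\mathrm{fib}(e)\oplus\bigoplus_{i=1}^{\frac n2-1}R(X)/\eta\tw{2i-1}.\]
The morphism $R(P)\to R(X)$ has a section if and only if $e=0$. If $m$ is odd, then $T\cong Th(\NN)(n-2)[2n-3]$ for an explicit line bundle $\NN$, and $e$ comes from a class $e(P)\in H^n(X,W(\NN))$.
\end{enumerate}
Conversely, $m\in R^\times$ if the decomposition in (1) holds, or if $n\geq3$ and the decomposition in (2) or (3) holds.
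\end{theorem}

The case $m=1$ recovers Yang's theorem, with no quasi-projectivity assumption. For odd $m$ we also obtain a formula for the integral Chow--Witt groups of $P$ (Corollary \ref{chowwitt}).

For even period, $T(P)$ is never a Thom space. Let $W$ be the spectrum representing the cohomology of the Witt sheaf (see Theorem \ref{pic}).

\begin{theorem}\label{intropic}
In the Picard group of $W_{(2)}$-modules over $k$, consider the subgroup generated by $\one[1]$ and by the $T(P)$ for all Severi--Brauer varieties $P$ of even degree. It is free abelian. A basis consists of $\one[1]$ and one object for each nontrivial cyclic $2$-subgroup of $Br(k)$.
\end{theorem}

We do not compute the integral Chow--Witt groups in even period, nor the cohomology of $T(P)$. Over a field, the latter includes the kernel of $W(k)\to W(k(P))$. See \cite{QT} for results on Witt groups of Severi--Brauer varieties.

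The use of classes with values in the cone of $\eta$, and of the projective completion in even rank, is due to Yang. Invertible objects attached to affine quadrics were studied by Bachmann \cite{B} and Vishik \cite{V}. A conic is $\mathbb{A}^1$-equivalent to an affine quadric, so their work is close to the case $n=2$ of Theorem \ref{introper}. We borrow from it the idea of separating a splitting field from the localization that kills anisotropic varieties. The converse in Theorem \ref{main} is in line with Karpenko's indecomposability theorem \cite{K}.

\textbf{Organization of this article.} Section \ref{s2} collects the facts we use about modules over motivic ring spectra. Section \ref{s3} contains the descent statements. Section \ref{s4} constructs the characteristic classes, including those of an $m$-th root of a line bundle. The main theorem is proved in Section \ref{s5} and Theorem \ref{intropic} in Section \ref{s6}.

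\textbf{Conventions.} Schemes are separated and noetherian of finite dimension, and smooth morphisms are of finite type. The field $k$ is infinite and perfect with $char(k)\neq2$. Ring spectra are $E_\infty$-rings. The scheme $\PP(E)$ parametrizes lines in $E$, so our $E$ is the $E^\vee$ of \cite{Y}. The subspace $\PP^j\subset\PP^{j+1}$ is defined by the vanishing of the last coordinate. We write $[-,-]$ for groups of morphisms.

\section{Motives with Coefficients in a Ring Spectrum}\label{s2}

Fix a scheme $B$ and a ring spectrum $A\in\SH(B)$. For a $B$-scheme $X$, let $D(X)=D_A(X)$ be the stable $\infty$-category of modules over the pullback of $A$. Its unit is $\one$. For $Y$ smooth over $X$, let $M(Y)$ be the free module on $Y$, and let $M(Y/Y')$ be the cone of $M(Y')\to M(Y)$. The product of $y:M(Y)\to Q$ and $y':M(Y)\to Q'$ is $yy'=(y\otimes y')\circ\Delta$. We use the following standard facts.

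\begin{enumerate}
\item[(F1)] Pullbacks are monoidal. For $f:Y\to X$ smooth, $f^*$ has a left adjoint $f_\#$, and $f_\#f^*Q=M(Y)\otimes Q$. Homotopy purity holds. The Thom object $Th(V)\in D(X)$ of a vector bundle is invertible, and $Th(V\oplus V')=Th(V)\otimes Th(V')$. See \cite{MV}, \cite{CD}.
\item[(F2)] Let $q:Y\to X$ be smooth and projective with tangent bundle $\mathcal{T}_q$. Collapsing the complement of the diagonal in $Y\times_XY$ gives a map $q^*q_\#Q\to Th(\mathcal{T}_q)\otimes Q$. Its adjoint $q_\#Q\to q_*(Th(\mathcal{T}_q)\otimes Q)$ is an isomorphism. The object $M(Y)$ is dualizable, with dual $q_\#Th(\mathcal{T}_q)^{-1}$. See \cite[\S2.4]{CD}.
\item[(F3)] An object of $D(X)$ vanishes if its pullback to every residue field vanishes \cite[Proposition B.3]{BH}. In particular, isomorphisms are detected Zariski locally.
\item[(F4)] Over a field, put $h=1+\langle-1\rangle$ and $d_\epsilon=\sum_{i=0}^{d-1}\langle(-1)^i\rangle$. Then $\langle-1\rangle=1+\eta[-1]$ and $\eta h=0$. A monic polynomial of degree $d$ induces $d_\epsilon$ on $(\PP^1,\infty)$. See \cite{Mo2} and \cite[Appendix B]{EHKSY}.
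\end{enumerate}

The zero section of $V$ gives the Euler class $e(V):\one\to Th(V)$. Let $C$ be the cone of $\eta:\one(1)[1]\to\one$, and put $Q/\eta=Q\otimes C$. There is a distinguished triangle
\[\one\xrightarrow{\iota}C\xrightarrow{\partial}\one\tw1\xrightarrow{\eta}\one[1].\]
Its twist by $\tw1$ is $M(\PP^1/\PP^0)\to M(\PP^2/\PP^0)\to M(\PP^2/\PP^1)$, see \cite[Lemma 6.2.1]{Mo1}. Note that $C[\eta^{-1}]=0$ and $C^\vee\cong C\tw{-1}$.

\begin{proposition}\label{formal}
\begin{enumerate}
\item If $Q/\eta=0$ and $Q[\eta^{-1}]=0$, then $Q=0$.
\item Let $g:Q\to Q'$ be such that $g\otimes C$ has a section. Then every morphism $C\tw j\to Q'$ lifts to $Q$.
\item Over a field, $d$ acts invertibly on $C$ if and only if $d_\epsilon$ does. If $d$ is odd, then $d_\epsilon=1$ after inverting $\eta$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $Q/\eta=0$, then $Q=Q[\eta^{-1}]$.

(2) We have $[C\tw j,Q]\cong[\one\tw{j+1},Q\otimes C]$, naturally in $Q$.

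(3) The difference $d_\epsilon-d$ is a multiple of $\eta$, and $\eta^2$ acts as zero on the cone of $\eta$. For odd $d$ we have $d_\epsilon=1+\frac{d-1}2h$.
\end{proof}

For a line bundle $\LL$, the complements of the zero sections in $\LL$ and $\LL^\vee$ are canonically isomorphic. Hence $Th(\LL)\cong Th(\LL^\vee)$. An $SL$-orientation of $A$ provides isomorphisms $Th(V)\cong\one\tw r$, compatible with pullbacks, for bundles of rank $r$ with trivialized determinant. As in \cite{A2}, it follows that
\begin{equation}\label{det}
Th(V)\cong Th(\det V)\tw{r-1},\qquad Th(\LL\otimes\mathscr M^{\otimes2})\cong Th(\LL)
\end{equation}
for any $V$ of rank $r$ and any line bundles $\LL,\mathscr M$. For the first formula, add $\det V^\vee$ to both bundles. For the second, apply the first to $(\LL\otimes\mathscr M)\oplus\mathscr M^{\pm1}$.

The ring spectrum $\HZt\in\SH(k)$ of MW-motivic cohomology is $SL$-oriented (\cite{BCDFO}, \cite[Theorem 6.1]{Y1}). For $X\in Sm/k$ and $a\geq2b-1$, we have in $D_{\HZt}(X)$
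\begin{equation}\label{coh}
[Th(\LL),\one(b+1)[a+2]]=H^{a-b}(X,K^{MW}_b(\LL)),
\end{equation}
see \cite[Proposition 4.5]{Y} and \cite[\S2]{Y2}. For $a=2b$ this is $\CHt^b(X,\LL)$, which vanishes if $b<0$. For $a=2b+1$ it is $H^{b+1}(X,W(\LL))$. Inverting an element of $GW(k)$ in $\HZt$ localizes these groups.

Let $\gamma^*:\SH(X)\to\DMt(X,R)$ be the canonical functor. If $m\in R^\times$, the counit over $k$ induces a ring map $\gamma^*\HZt[1/m]\to R(X)$. Extension of scalars along it gives an exact monoidal functor
\begin{equation}\label{real}
D_{\HZt[1/m]}(X)\longrightarrow\DMt(X,R),\qquad M(Y)\longmapsto R(Y).
\end{equation}
If $m$ is odd, then $m_\epsilon$ has the inverse $1-\frac{m-1}{2m}h$ in $GW(k)[1/m]$. So there is also a ring map $\HZt[1/m_\epsilon]\to\HZt[1/m]$.

\section{Descent along Severi--Brauer Schemes}\label{s3}

We recall some classical facts (\cite{G}, \cite{GS}). Let $p:P\to X$ be a Severi--Brauer scheme of degree $n$. The degree of a line bundle on $P$ means its degree on the geometric fibres. Line bundles of degree $0$ come from $X$, and $\omega_{P/X}$ has degree $-n$. If $X$ is connected, the degrees which occur are the multiples of the period. If $X$ is moreover regular, its Brauer group injects into that of its function field.

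Over a field, the index of $P$ divides $n$ and the degree of every closed point. It has the same prime factors as the period. There is a separable splitting field whose degree is the index.

A Severi--Brauer scheme with a section is a projective bundle. Applying this to the diagonal, we can write the first projection $P\times_XP\to P$ as
\begin{equation}\label{taut}
P\times_XP=\PP(V),\qquad0\to O_P\to V\to\mathcal{T}_p\to0.
\end{equation}

\begin{proposition}\label{descent}
Let $Q\in D(X)$ satisfy $p^*Q=0$. Suppose that $P$ carries a line bundle of degree $m>0$.
\begin{enumerate}
\item If $m$ acts invertibly on $C$, then $Q/\eta=0$.
\item If $m$ is odd, then $Q[\eta^{-1}]=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
This is the usual transfer argument. By (F3) we may assume $X=Spec(F)$ for a field $F$. Choose a separable splitting field $F'=F[t]/(f)$, where $f$ is monic and its degree $d$ is the index. Every prime factor of $d$ divides $m$. Since $P(F')\neq\emptyset$, we have $M(Spec\,F')\otimes Q=0$.

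The composite of $f:\PP^1\to\PP^1$ with the equivalence $\PP^1\to\PP^1/(\PP^1\setminus0)$ factors through $\PP^1/(\PP^1\setminus Spec\,F')$. By purity and (F4), $d_\epsilon:\one\to\one$ factors through $M(Spec\,F')$. Hence $d_\epsilon$ acts as zero on $Q$. By Proposition \ref{formal}(3), it acts invertibly on $Q/\eta$ in case (1) and on $Q[\eta^{-1}]$ in case (2).
\end{proof}

In even period the transfer argument is unavailable after inverting $\eta$. We replace it by the next proposition. For a dualizable object $T$, let $Q(T)$ be the cone of the evaluation $ev:T^\vee\otimes T\to\one$. It vanishes exactly when $T$ is invertible, and its formation commutes with exact monoidal functors.

\begin{proposition}\label{invertible}
Let $p:P\to X$ be smooth and projective, and let $T$ be the cone of $M(P)\to\one$. If $p^*T$ is invertible, then so is $T$.
\end{proposition}
\begin{proof}
By (F2), $T$ and $Q=Q(T)$ are dualizable. By hypothesis $p^*Q=0$, so $M(P)\otimes Q=0$. Every dualizable $G$ is a retract of $G\otimes G^\vee\otimes G$. Taking $G=M(P)^\vee$ gives $M(P)^\vee\otimes Q=0$.

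Therefore the canonical map $e:\one\to T$ and its dual $e^\vee$ both become isomorphisms after tensoring with $Q$. Since $e^\vee=ev\circ(T^\vee\otimes e)$, so does $ev$. Thus $Q\otimes Q=0$. Taking $G=Q$ gives $Q=0$.
\end{proof}

\section{Orientations Modulo the Hopf Map}\label{s4}

\begin{definition}
An orientation modulo $\eta$ of $A$ is a morphism
\[x:M(\PP^\infty)\longrightarrow M(\PP^2/\PP^0)=C\tw1\]
in $D(B)$ whose restriction to $M(\PP^2)$ is the quotient map.
\end{definition}

Since $M(\PP^2)=\one\oplus C\tw1$, such an $x$ exists exactly when $M(\PP^2)\to M(\PP^\infty)$ has a retraction. Recall that $\PP^\infty\simeq B\mathbb{G}_m$ \cite[\S4, Proposition 3.7]{MV}. So a line bundle $\LL$ on a smooth $X$-scheme $Y$ has classes
\begin{gather*}
x(\LL):M(Y)\to C\tw1,\qquad b(\LL)=\partial\circ x(\LL):M(Y)\to\one\tw2,\\
c_i(\LL)=x(\LL)b(\LL)^{i-1}:M(Y)\to C\tw{2i-1}\qquad(i\geq1).
\end{gather*}
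They are natural in $(Y,\LL)$ and commute with base change. On projective spaces we omit $\LL=O(1)$ from the notation.

\begin{proposition}\label{exist}
If $A$ is $\eta$-periodic or $SL$-oriented, it has an orientation modulo $\eta$.
\end{proposition}

For $\HZt$ such a class appears in \cite{Y}. For the related description of $MSL/\eta$, see \cite{Z}.

\begin{proof}
In the first case $C=0$. In the second, let $q:\PP^1\to B$ be the projection, and identify $\PP^1$ with the line $\{y_0=0\}\subset\PP^2$. The complement of this line is an affine plane containing $\PP^0$. Purity therefore gives $M(\PP^2/\PP^0)=q_\#Th(O(1))$.

On $\PP^N\times\PP^1$ consider $E=O(1,0)\oplus O(1,1)$. There are isomorphisms
\begin{align*}
Th(E)&\cong Th(O(-1,0)\oplus O(1,1))\\
&\cong Th(O(0,2)\oplus O(0,-1))\cong pr_2^*\big(Th(\mathcal{T}_q)\otimes Th(O(1))\big).
\end{align*}
The middle one comes from \eqref{det}, as both bundles have determinant $O(0,1)$. All three are compatible with restriction in $N$. The Euler class $e(E)$ thus defines a map
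\[\xi_N:q^*M(\PP^N)\longrightarrow Th(\mathcal{T}_q)\otimes Th(O(1))\]
in $D(\PP^1)$. By (F2) it corresponds to $x_N:M(\PP^N)\to q_\#Th(O(1))$. The $x_N$ are compatible, so they extend to a map $x_\infty$ on $M(\PP^\infty)$.

Take $N=2$. The section $(y_0,\,y_1t_1-y_2t_0)$ of $E$ is transversal to the zero section. It vanishes on the diagonal $\Gamma$ of $\{y_0=0\}\times\PP^1$. We may compute $e(E)$ with this section, so $\xi_2$ is the collapse of the complement of $\Gamma$ followed by an isomorphism. By (F2), the map corresponding to the quotient map $M(\PP^2)\to q_\#Th(O(1))$ has the same description. The two therefore differ by an automorphism of $Th(\mathcal{T}_q)\otimes Th(O(1))$. Hence $x_2$ is the quotient map followed by an automorphism $v$ of $q_\#Th(O(1))$. Take $x=v^{-1}\circ x_\infty$.
\end{proof}

For the rest of this section, fix an orientation $x$ modulo $\eta$.

\begin{proposition}\label{spaces}
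Let $r\geq1$, and let $p$ denote the structure map.
\begin{enumerate}
\item The map $(p,c_1,\dots,c_r):M(\PP^{2r})\to\one\oplus\bigoplus_{i=1}^rC\tw{2i-1}$ is an isomorphism.
\item The class $b^r$ is the quotient map $M(\PP^{2r})\to M(\PP^{2r}/\PP^{2r-1})$ followed by an isomorphism.
\item There is an isomorphism
\[M(\PP^{2r-1})\cong\Big(\one\oplus\bigoplus_{i=1}^{r-1}C\tw{2i-1}\Big)\oplus\one\tw{2r-1}\]
under which $(p,c_1,\dots,c_r)$ becomes $id\oplus\iota\tw{2r-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By (2), $M(\PP^{2r-1})$ is the fibre of $b^r=\partial\circ c_r$. So (3) follows from (1) and (2). These hold for $r=1$ by definition. Let $r\geq2$ and argue by induction.

Put $Z=\{y_0=y_1=0\}\cong\PP^{2r-2}$. For $2\leq j\leq2r$ put $Z_j=Z\cap\PP^j$ and $U_j=\PP^j\setminus\PP^1$. Then $U_j$ is the bundle $O(1)^{\oplus2}$ over $Z_j$, and $\PP^j\setminus Z_j$ is a vector bundle over $\PP^1$. Hence
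\[M(\PP^j/\PP^1)\cong M(U_j/(U_j\setminus Z_j)).\]
The class $b$ and the identity of $M(\PP^2/\PP^1)$ agree on $M(\PP^2)$. They glue to a map $\bar b:M(\PP^{2r}/\PP^1)\to\one\tw2$. This is adjoint to a map $\theta:Th(O(1)^{\oplus2})\to\one\tw2$ in $D(Z)$, which is invertible over the point $Z_2$.

On a standard affine chart of $Z$, $\theta$ is an endomorphism of $\one\tw2$. By homotopy invariance it is invertible as soon as it is invertible along one section of the chart. This applies first to the chart containing $Z_2$, and then to the others, since they all contain $(1:\dots:1)$. So $\theta$ is an isomorphism.

It follows that the maps
\[\beta_j:M(\PP^j/\PP^1)\xrightarrow{\Delta}M(U_j)\otimes M(U_j/(U_j\setminus Z_j))\xrightarrow{pr\otimes\bar b}M(Z_j)\tw2\]
are isomorphisms, because they are obtained by pushing forward $\theta|_{Z_j}$. They are compatible as $j$ varies. By construction, for any class $y$ on $\PP^{2r}$, the product $yb$ is the quotient map to $M(\PP^{2r}/\PP^1)$ followed by $(y|_Z)\tw2\circ\beta_{2r}$. Passing to cones gives
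\[M(\PP^{2r}/\PP^2)\cong M(Z/Z_2)\tw2,\qquad M(\PP^{2r}/\PP^{2r-1})\cong M(Z/Z_{2r-1})\tw2.\]
The second isomorphism and the induction hypothesis for $b^{r-1}|_Z$ prove (2).

The $c_i$ vanish on the point $Z_2$. So the first isomorphism and the induction hypothesis show that $(c_2,\dots,c_r)$ is the quotient map to $M(\PP^{2r}/\PP^2)$ followed by an isomorphism. Since $(p,c_1)$ restricts to an isomorphism on $M(\PP^2)$, we get (1).
\end{proof}

\begin{remark}\label{nec}\normalfont
The last paragraph, applied repeatedly, shows that $c_i$ vanishes on $\PP^{2r}$ for $i>r$. Hence the isomorphisms in (1) carry the standard embeddings to inclusions of summands. Conversely, any such isomorphisms give compatible retractions $M(\PP^{2r})\to M(\PP^2)$, and hence an orientation modulo $\eta$.

A symplectic orientation is not enough. Suppose that $MSp$ over $\mathbb{C}$ were orientable modulo $\eta$. Complex realization would give a stable map $\mathbb{CP}^\infty\to MSp\wedge\mathbb{CP}^2$ pulling $Ut$ back to $t$ in mod $2$ cohomology. Here $U$ is the Thom class and $t$ the hyperplane class. The operation $Sq^4Sq^2+Sq^2Sq^4$ sends $t$ to $t^4\neq0$. But it kills $Ut$ by the Cartan formula, since $H^*(MSp)$ lies in degrees divisible by $4$.
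\end{remark}

\begin{proposition}\label{sigma}
There is $\sigma:C\tw1\to C\otimes C$ such that both $(\partial\otimes C)\circ\sigma$ and $(C\otimes\partial)\circ\sigma$ are isomorphisms. Consequently $\iota\otimes C$ has a retraction $\mu$, and $(\mu,\partial\otimes C):C\otimes C\to C\oplus C\tw1$ is an isomorphism.
\end{proposition}
\begin{proof}
By Proposition \ref{spaces}, $xb:M(\PP^4)\to C\tw3$ has a section $s$. Put $\sigma=(x^2\circ s)\tw{-2}$. Up to a twist, the two composites are $bx\circ s$ and $xb\circ s$. They differ by a symmetry isomorphism, because the diagonal is cocommutative.
\end{proof}

\begin{proposition}\label{root}
Suppose that $m\geq1$ acts invertibly on $C$. Then there are an automorphism $u$ of $C\tw1$ and an orientation $x'$ modulo $\eta$ such that $x'(\LL)=u^{-1}\circ x(\LL^{\otimes m})$ for all $\LL$.
\end{proposition}
\begin{proof}
Let $u$ be the endomorphism of $M(\PP^2/\PP^0)$ induced by $(y_0^m:y_1^m:y_2^m)$. By naturality, $x(O(m))$ restricts on $\PP^2$ to the quotient map followed by $u$. If $u$ is invertible, we can therefore take $x'=u^{-1}\circ x(O(m))$.

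To prove invertibility, we may work over a field by (F3). The above self-map of $\PP^2$ preserves $\PP^1$. By (F4), it induces $m_\epsilon$ on $\PP^1/\PP^0$ and $m_\epsilon^2$ on $\PP^2/\PP^1\simeq\mathbb{A}^2/(\mathbb{A}^2\setminus0)$. So $u\otimes C$ is invertible by Proposition \ref{formal}(3). The source and target of $u[\eta^{-1}]$ vanish. Now apply Proposition \ref{formal}(1) to the cone of $u$.
\end{proof}

\begin{definition}
In this situation, put $x(\LL^{1/m})=u^{-1}\circ x(\LL)$ for any line bundle $\LL$, whether or not it has an $m$-th root. Define $b(\LL^{1/m})$ and $c_i(\LL^{1/m})$ from $x(\LL^{1/m})$ as before.
\end{definition}

\section{The Projective Bundle Theorem}\label{s5}

Let $A\in\SH(X)$ have an orientation modulo $\eta$. Let $p:P\to X$ be a Severi--Brauer scheme of degree $n$. Suppose that $\LL$ is a line bundle on $P$ whose degree $m>0$ acts invertibly on $C$. Write $c_i=c_i(\LL^{1/m})$ and
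\[H=\bigoplus_{i=1}^{\lfloor\frac{n-1}2\rfloor}C\tw{2i-1},\qquad\Theta=(p,c_1,\dots,c_{\lfloor\frac{n-1}2\rfloor}):M(P)\longrightarrow\one\oplus H.\]
The formation of $\Theta$ commutes with base change.

\begin{theorem}\label{pbt}
Under these assumptions, the following hold in $D(X)$.
\begin{enumerate}
\item $M(P)/\eta\cong\bigoplus_{i=0}^{n-1}C\tw i$. Also $Th(E)/\eta\cong C\tw n$ for every vector bundle $E$ of rank $n$.
\item If $n$ is odd, then $\Theta$ is an isomorphism.
\item If $n$ is even, the cone $T$ of $\Theta$ is invertible, and its triangle has the form
\[T[-1]\longrightarrow M(P)\xrightarrow{\Theta}\one\oplus H\xrightarrow{(e,0)}T.\]
Hence $M(P)\cong\mathrm{fib}(e)\oplus H$, and $M(P)\to\one$ has a section if and only if $e=0$. Moreover $T[-1]/\eta\cong C\tw{n-1}$.
\item If $n$ is even and $P=\PP(E)$, there is an isomorphism $T\cong Th(E)(-1)[-1]$ under which $e=\eta\cdot e(E)$.
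\end{enumerate}
\end{theorem}
\begin{proof}
Pull back along $p$ and work Zariski locally. By \eqref{taut}, the pair $(P,\LL)$ becomes $(\PP^{n-1},O(m))$. The $c_i$ become the classes of $O(1)$ for the orientation $x'$ of Proposition \ref{root}, so Proposition \ref{spaces} applies to them. We call this the local model.

(1) Define $y_j:M(P)/\eta\to C\tw j$ by
\[y_0=p\otimes C,\qquad y_{2i-1}=\mu\circ(c_i\otimes C),\qquad y_{2i}=(\partial\otimes C)\circ(c_i\otimes C).\]
Let $Q$ be the cone of $(y_0,\dots,y_{n-1})$. It vanishes in the local model, by Proposition \ref{sigma} together with Proposition \ref{spaces}(1) for odd $n$ and Proposition \ref{spaces}(3) for even $n$. So $p^*Q=0$, and $Q/\eta=0$ by Proposition \ref{descent}(1). Also $Q[\eta^{-1}]=0$ because $C[\eta^{-1}]=0$. Hence $Q=0$.

Apply this with $\LL=O(1)$ to $\PP(E)\subset\PP(E\oplus O)$. The classes $y_j$ are compatible with the inclusion. So its cone modulo $\eta$, which is $Th(E)/\eta$, is isomorphic to $C\tw n$.

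(2) The cone $Q$ of $\Theta$ vanishes in the local model, so $p^*Q=0$. Proposition \ref{descent}(1) gives $Q/\eta=0$. Proposition \ref{descent}(2), applied to the line bundle $\omega_{P/X}^\vee$ of odd degree $n$, gives $Q[\eta^{-1}]=0$.

(3) By Proposition \ref{sigma}, $\Theta\otimes C$ is identified with $(y_0,\dots,y_{n-2})$. By (1) it has a section, and its fibre is $C\tw{n-1}$. Proposition \ref{formal}(2) shows that the inclusion $H\to\one\oplus H$ lifts to $M(P)$. So the map $\one\oplus H\to T$ vanishes on $H$. It remains to show that $T$ is invertible.

The object $T$ is dualizable, and it is $\one\tw{n-1}[1]$ in the local model. Thus $p^*Q(T)=0$, and $Q(T)/\eta=0$ by Proposition \ref{descent}(1). After inverting $\eta$ we have $H=0$, so $T$ becomes the cone of $M(P)\to\one$. Proposition \ref{invertible} for $A[\eta^{-1}]$ gives $Q(T)[\eta^{-1}]=0$. Hence $Q(T)=0$.

(4) We follow the proof of \cite[Theorem 5.14(3)]{Y}. The bundle $\LL$ is the product of $O(m)$ with a line bundle from $X$, so it extends to $\bar P=\PP(E\oplus O)$. By (2),
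\[M(\bar P)\cong\one\oplus H\oplus C\tw{n-1}.\]
Let $\pi$ be the projection to $\one\oplus H$; it restricts to $\Theta$ on $P$. Let $t:M(\bar P)\to M(\bar P/P)=Th(E)$ be the quotient map, and let $\tau$ be its restriction to the last summand. The octahedral axiom gives a distinguished triangle
\[C\tw{n-1}\xrightarrow{\tau}Th(E)\xrightarrow{w}T\longrightarrow C\tw{n-1}[1]\]
with $w\circ t=(e,0)\circ\pi$. Restricting this equality to the zero section of $E\subset\bar P$ gives $w\circ e(E)=e$.

Locally on $X$, the map $\tau$ is $\partial\tw{n-1}$ followed by an isomorphism, by Proposition \ref{spaces}(2). By Proposition \ref{sigma},
\[\tilde\tau=(\tau\otimes C)\circ\sigma\tw{n-1}:C\tw n\longrightarrow Th(E)\otimes C\]
is an isomorphism locally, hence globally. Furthermore
\[(Th(E)\otimes\partial)\circ\tilde\tau=\tau\tw1\circ\big((C\otimes\partial)\circ\sigma\big)\tw{n-1}.\]
So $\tau\tw1$ and $Th(E)\otimes\partial$ differ by an isomorphism of their sources. Taking cones identifies $w$ with $\eta:Th(E)\to Th(E)(-1)[-1]$.
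\end{proof}

For $\eta$-periodic $A$ the assumptions always hold: we have $C=0$ and may take $\LL=\omega_{P/X}^\vee$. In this case we write $T(P)$ for the cone of $M(P)\to\one$, and $e_P:\one\to T(P)$ for the canonical map. Recall that a Severi--Brauer scheme is the projectivization of a vector bundle twisted by a $\mathbb{G}_m$-gerbe.

\begin{coro}\label{periodic}
In $\SH(X)[\eta^{-1}]$, the object $T(P)$ is zero if $P$ has odd degree and invertible if $P$ has even degree. If $E$ and $E'$ are vector bundles of even rank twisted by the same gerbe, then
\[T(\PP(E\oplus E'))\cong T(\PP(E))\otimes T(\PP(E')).\]
\end{coro}
\begin{proof}
The first assertion is Theorem \ref{pbt} for $A=\one[\eta^{-1}]$. For the second, cover $\PP(E\oplus E')$ by the complements of $\PP(E')$ and of $\PP(E)$. They are vector bundles over $\PP(E)$ and $\PP(E')$ respectively. The first is $V'=\mathcal{H}om(O(-1),E')$, an untwisted bundle of even rank. Their intersection is $V'\setminus0$, and it maps to $\PP(V')=\PP(E)\times_X\PP(E')$ by the usual projection.

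Over $\PP(E)$, the cone of this projection is the Thom space of $O(-1)$ on $\PP(V')$, or equivalently that of $O(1)$. By purity this is $M(\PP(V'\oplus O)/V')$, which vanishes by the odd case. By Mayer--Vietoris, $M(\PP(E\oplus E'))$ is therefore the pushout of
\[M(\PP(E))\longleftarrow M(\PP(E))\otimes M(\PP(E'))\longrightarrow M(\PP(E')),\]
compatibly with the maps to $\one$. The cone of a pushout product is the tensor product of the cones.
\end{proof}

We return to MW-motives and identify $T$ in odd period.

\begin{proposition}\label{oddperiod}
Let $X\in Sm/k$. Suppose that $n$ is even and that $\LL$ has odd degree $m$. Define $\NN\in Pic(X)$ by $p^*\NN=\omega_{P/X}^{\otimes m}\otimes\LL^{\otimes n}$. For $A=\HZt[1/m_\epsilon]$ we have
\[T\cong Th(\NN)(n-2)[2n-3].\]
Under such an isomorphism, $e$ becomes a class $e(P)\in H^n(X,W(\NN))$.
\end{proposition}
\begin{proof}
Theorem \ref{pbt} applies by Propositions \ref{formal}(3) and \ref{exist}. Put $\Lambda=Th(\NN)\tw{n-2}$ and $J=T[-1]\otimes\Lambda^{-1}$. We must show that $J\cong\one$.

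In \eqref{taut}, the bundle $\det V=\omega_{P/X}^\vee$ agrees with $p^*\NN$ modulo squares. So Theorem \ref{pbt}(4) and \eqref{det} give an isomorphism $\one\to p^*J$. Let $v:M(P)\to J$ be its adjoint. By \eqref{coh},
\[[T[-1],J]=[\Lambda,\one]=\CHt^{1-n}(X,\NN)[1/m_\epsilon]=0.\]
Hence $v$ factors through $\Theta$.

By Theorem \ref{pbt}, both $T[-1]/\eta$ and $\Lambda/\eta$ are isomorphic to $C\tw{n-1}$. Thus $J/\eta\cong C$, and
\[[C\tw{2i-1},J]\cong[\one\tw{2i},C].\]
This group vanishes for $i\geq1$. Indeed, it sits in an exact sequence between the localizations of $\CHt^{-2i}(X)$ and $\CHt^{1-2i}(X)$.

It follows that $v=v_0\circ p$ for some $v_0:\one\to J$, and $p^*v_0$ is an isomorphism. Both parts of Proposition \ref{descent} apply to the cone of $v_0$, so $v_0$ is an isomorphism. Finally $[\one,\Lambda[1]]=H^n(X,W(\NN))$ by \eqref{det} and \eqref{coh}, since $m_\epsilon$ acts as the identity on this group.
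\end{proof}

\begin{theorem}\label{mw}
Let $X\in Sm/k$ be connected, and suppose that the period $m$ of $P$ is invertible in $R$. Then statements (1)--(3) of Theorem \ref{main} hold in $\DMt(X,R)$. If $P=\PP(E)$ has even degree, one can take $\NN=\det E^\vee$, with $e(P)$ the Witt-valued Euler class of $E$.
\end{theorem}
\begin{proof}
Choose $\LL$ of degree $m$. If $m$ is even, apply Theorem \ref{pbt} to $A=\HZt[1/m]$. If $m$ is odd, apply Theorem \ref{pbt} and Proposition \ref{oddperiod} to $A=\HZt[1/m_\epsilon]$, and extend scalars to $\HZt[1/m]$. Then apply the functor \eqref{real}. The last assertion follows from Theorem \ref{pbt}(4) and \eqref{det}.
\end{proof}

\begin{remark}\normalfont
For $q:X\to S$ smooth with $S\in Sm/k$, applying $q_\#$ gives the decompositions in $\DMt(S,R)$. For $m=1$, statement (2) also holds in the effective category, as in \cite{Y}. Indeed, the $c_i$ are effective morphisms over $k$ by cancellation. Locally on $X$, the map $\Theta$ is then the pullback of an isomorphism in $\DMt^{eff}(k)$, and this suffices \cite[Propositions 2.4 and 2.5]{Y}.
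\end{remark}

The next theorem proves the converse in Theorem \ref{main}. Take $G=R(X)/\eta$ for (1), and $G=R(X)\tw{-1}$ for (2) and (3).

\begin{theorem}\label{converse}
Let $X\in Sm/k$ be connected and let $P$ have period $m$. Suppose that $R(X)/\eta$ is a direct summand of $R(P)\otimes G$ for some $G\in\DMt(X,R)$. Then $m\in R^\times$.
\end{theorem}
\begin{proof}
Suppose that a prime $\ell\mid m$ is not invertible in $R$. Put $R'=R/\ell\neq0$ and pass to $DM(X,R')$, where $\eta=0$. We get maps $i:\one\to R'(P)\otimes G$ and $\rho:R'(P)\otimes G\to\one$ with $\rho\circ i=id$. Then
\[s=(R'(P)\otimes\rho)\circ(\Delta\otimes G)\circ i\]
is a section of $R'(P)\to\one$. Duality, the Thom isomorphism and \cite[Theorem 19.1]{MVW} give
\[[\one,R'(P)]=CH^{n-1}(P)\otimes R',\]
compatibly with smooth base change.

Let $z\in CH^{n-1}(P)$. The generic fibre of $P$ has period $m$, so the degree of $z$ on it is divisible by $\ell$. Hence $z$ becomes divisible by $\ell$ on $P\times_XSpec\,k(P)=\PP^{n-1}_{k(P)}$. The same is then true on $P\times_XU$ for a small nonempty open $U\subset P$. Since $s$ involves finitely many cycles, it vanishes over some such $U$. So the identity of $\one\in DM(U,R')$ is zero, contradicting $H^{0,0}(U,R')=R'$.
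\end{proof}

The exception $n=2$ in Theorem \ref{main} is needed. For a conic bundle, the cone of $\Sigma^\infty P_+\to\one$ is already invertible in $\SH(X)$, by Proposition \ref{invertible}.

Although the motive need not decompose integrally, we can recover the integral Chow--Witt groups in odd period. As in \cite{Y}, put $\eta^j_{MW}(X)=[\ZZ(X),\ZZ/\eta\tw j]$ in $\DMt(k)$; here we allow all $j\in\ZZ$. When $CH^{j+1}(X)$ has no $2$-torsion, \cite[Theorem 1.3]{Y} describes this group by Chow groups and $Sq^2$.

\begin{coro}\label{chowwitt}
Let $X\in Sm/k$ be connected and let $P$ have odd period $m$. For a $GW(k)$-module $G$ put $G'=G[1/m_\epsilon]$. Then
\[\CHt^i(P)\cong CH^i(P)\times_{CH^i(P)[1/m]}\Big(K^i\oplus\bigoplus_{j=1}^{\lfloor\frac{n-1}2\rfloor}\eta_{MW}^{i-2j}(X)'\Big).\]
Here $K^i=\CHt^i(X)'$ if $n$ is odd. If $n$ is even, there is an exact sequence
\begin{multline*}
H^{i-n}(X,K^{MW}_{i-n+1}(\NN))'\xrightarrow{e(P)}\CHt^i(X)'\longrightarrow K^i\\
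\longrightarrow\CHt^{i-n+1}(X,\NN)'\xrightarrow{e(P)}H^{i+1}(X,W).
\end{multline*}
\end{coro}
\begin{proof}
The kernel and cokernel of $\CHt^i(P)\to CH^i(P)$ are subquotients of $H^*(P,I^{i+1})$. So $m_\epsilon$ acts on them as the identity, while it acts on $CH^i(P)$ as $m$. Inverting $m_\epsilon$ thus changes neither kernel nor cokernel. Therefore
\[\CHt^i(P)=CH^i(P)\times_{CH^i(P)[1/m]}\CHt^i(P)'.\]
To compute $\CHt^i(P)'$, apply $[-,\one\tw i]$ to Theorem \ref{pbt} for $A=\HZt[1/m_\epsilon]$, and use $C^\vee\cong C\tw{-1}$. For even $n$ we have $K^i=[\mathrm{fib}(e),\one\tw i]$. The exact sequence follows from Proposition \ref{oddperiod} and \eqref{coh}.
\end{proof}

\section{Invertible Objects of Even Period}\label{s6}

In this section $A=W_{(2)}$, where $W=\HZt[\eta^{-1}]$ represents the cohomology of the Witt sheaf. This spectrum is $SL$-oriented and compatible with extensions of perfect fields. We have $\one\tw j\cong\one[j]$. Over a perfect extension $F$ of $k$, the ring $[\one,\one]=W(F)_{(2)}$ is local, by the classification of the prime ideals of $W(F)$ \cite[Chapter VIII, \S7]{L}.

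\begin{proposition}\label{cech}
Let $P_1,\dots,P_s$ $(s\geq0)$ be Severi--Brauer varieties of even index over $F$. There is an object $\Phi\in D(F)$ with the following properties.
\begin{enumerate}
\item The map $e_{P_i}\otimes\Phi:\Phi\to T(P_i)\otimes\Phi$ is an isomorphism for each $i$.
\item The module $[\one,\Phi]$ is the quotient of $W(F)_{(2)}$ by a proper ideal.
\item If $\Phi\cong\Phi[j]$, then $j=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Y=\coprod P_i$, let $\check Y$ be its \v{C}ech nerve, and let $\Phi$ be the cone of $M(\check Y)\to\one$. The nerve becomes contractible over $Y$. So $M(Y)\otimes\Phi=0$, which gives (1).

For $Y'$ smooth and projective of dimension $d$, (F2) and \eqref{det} give
\[[\one[j],M(Y')]=H^{d-j}(Y',W(\omega_{Y'}))_{(2)}.\]
This vanishes for $j<0$. Since $\one$ is compact, the spectrum of maps $\one\to M(\check Y)$ is a geometric realization of connective spectra. It follows that $[\one[j],\Phi]=0$ for $j<0$, and that $[\one,\Phi]$ is the cokernel of $[\one,M(Y)]\to W(F)_{(2)}$. In particular (2) implies (3).

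For (2), it suffices to show that base change to the algebraic closure $\bar F$ kills $[\one,M(P_i)]$. The image of this group then lies in the kernel of $W(F)_{(2)}\to W(\bar F)=\ZZ/2$.

Let $d=\dim P_i$, which is odd. By the Gersten complex, $H^d(P_i,W(\omega))$ is generated by forms of rank one at closed points $y$. Over $\bar F$, such a generator becomes the sum of the classes of the $[F(y):F]$ points above $y$. Their number is even. By Proposition \ref{spaces}(3) we have $M(\PP^d)\cong\one\oplus\one[d]$, so $H^d(\PP^d_{\bar F},W(\omega))=\ZZ/2$. The automorphism group of $\PP^d_{\bar F}$ acts transitively on points and trivially on $\ZZ/2$. Hence all points have the same class, and the sum is zero.
\end{proof}

For each nontrivial cyclic $2$-subgroup $G\subset Br(k)$, choose a division algebra $D_G$ whose class generates $G$. Let $d_G$ be its degree and $P_G$ its Severi--Brauer variety. Put $T_G=T(P_G)$.

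\begin{theorem}\label{pic}
\begin{enumerate}
\item Let $P$ be a Severi--Brauer variety of even degree $n$ over $k$. Let $G$ be the $2$-primary part of the subgroup generated by its class. Then $T(P)\cong\one[n]$ if $G=0$, and $T(P)\cong T_G^{\otimes n/d_G}$ otherwise.
\item The objects $\one[1]$ and $T_G$ are linearly independent in $Pic(D(k))$.
\end{enumerate}
\end{theorem}
\begin{proof}
For odd $m$ there is a ring map $\HZt[1/m_\epsilon]\to W_{(2)}$. So Proposition \ref{oddperiod} holds with the present coefficients.

(1) The case $G=0$ follows from that proposition. Otherwise $d_G$ is the $2$-part of the index of $P$, so $d_G\mid n$. Let $P'$ be the Severi--Brauer variety of $M_{n/d_G}(D_G)$. By Corollary \ref{periodic}, $T(P')\cong T_G^{\otimes n/d_G}$.

The pullback of $P'$ to $P$ has odd period. By Proposition \ref{oddperiod}, $p^*e_{P'}$ lies in a group $H^n(P,W(\NN))_{(2)}$. This group vanishes since $\dim P=n-1$. Hence the composite $M(P)\to\one\to T(P')$ is zero, and $e_{P'}=f\circ e_P$ for some $f:T(P)\to T(P')$. The pullback of $P$ to $P'$ also has odd period, so likewise $e_P=g\circ e_{P'}$.

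Since $T(P)$ is invertible, $g\circ f$ is multiplication by some $\lambda\in W(k)_{(2)}$, and $\lambda e_P=e_P$. Tensor this equality with the object $\Phi$ attached to $P$ by Proposition \ref{cech}. We find that $\lambda$ acts as the identity on $[\one,\Phi]$. So $\lambda-1$ lies in a proper ideal of the local ring $W(k)_{(2)}$, and $\lambda$ is a unit. By symmetry $f\circ g$ is invertible too. Hence $f$ is an isomorphism.

(2) Suppose that $\bigotimes_{G\in\mathcal S}T_G^{\otimes a_G}\cong\one[j]$, with $\mathcal S$ finite and all $a_G\neq0$. Tensoring with the object $\Phi$ attached to $(P_G)_{G\in\mathcal S}$ gives $\Phi\cong\Phi[j]$. So $j=0$.

If $\mathcal S\neq\emptyset$, choose $G\in\mathcal S$ minimal under inclusion. Let $F$ be the perfect closure of $k(P_G)$. By Amitsur's theorem \cite[Theorem 5.4.1]{GS}, the kernel of $Br(k)\to Br(k(P_G))$ is $G$. Passing to $F$ is injective on $2$-primary torsion, since $char(k)\neq2$. So every $P_{G'}$ with $G'\in\mathcal S\setminus\{G\}$ has even index over $F$, whereas $T_G$ becomes $\one[d_G]$. Tensoring with the object $\Phi\in D(F)$ attached to these $P_{G'}$ gives $a_Gd_G=0$, a contradiction.
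\end{proof}

\begin{coro}
\begin{enumerate}
\item Let $X\in Sm/k$ be connected and let $P\to X$ have even degree. Then $T(P)\in D_W(X)$ is a shift of the Thom object of a vector bundle if and only if the period of $P$ is odd.
\item If the $2$-primary part of $Br(k)$ is infinite, then $Pic(\SH(k)[\eta^{-1}])$ has infinite rank.
\end{enumerate}
\end{coro}
\begin{proof}
(1) For odd period, use Proposition \ref{oddperiod}. If the period is even, it remains even over the perfect closure of $k(X)$. Over that field a Thom object is a shift of $\one$, while $T(P)$ is not, by Theorem \ref{pic}.

(2) The $T_G$ are defined and invertible in $\SH(k)[\eta^{-1}]$ by Corollary \ref{periodic}. Their images in $Pic(D(k))$ are independent by Theorem \ref{pic}.
\end{proof}

\end{document}
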